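\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{booktabs,tabularx,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\E}{\mathbb E}
\newcommand{\Pp}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\erf}{\operatorname{erf}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\He}{\operatorname{He}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cC}{\mathcal C}
\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
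\newcommand{\floor}[1]{\left\lfloor #1\right\rfloor}
\newcommand{\ceil}[1]{\left\lceil #1\right\rceil}

\title{Cutoff, Gaussian profiles, and a phase transition\\ for top to bottom-$k$ shuffles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The top to bottom-$k$ shuffle moves the top card of an $n$-card deck to a uniformly chosen one of the last $k$ positions. It interpolates between the Rudvalis shuffle, $k=2$, whose cutoff profile was recently found by Jiang, and the top to random shuffle, $k=n$. We prove that for every sequence $2\le k_n\le n$ it has cutoff, in total variation and in chi-square, at
\[
 \max\Bigl\{k,\frac1{2\gamma}\Bigr\}\log n,
\]
where $e^{-\gamma}$ is the largest modulus of a root $z\ne1$ of $z^{n-k}(kz-k+1)=1$. For $k=o(n)$ this is asymptotic to $n^3\log n/(4\pi^2k(k-1))$, which closes a factor-four gap in bounds of Jonasson. The two terms in the maximum cross at $k/n=c_*\approx0.343$, where the shuffle is fastest. Below this threshold we determine the total-variation and chi-square profiles. At twice the cutoff time we also prove a local limit theorem, uniform over all $n!$ decks. For $k=o(n)$ it gives the separation and $L^\infty$ profiles, which are new even for the Rudvalis shuffle.

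The proof makes no comparison with a reversible chain. Its main tools are a cancellation between cards that have met, a product inequality for card trajectories, and, for large $k$, an exact representation of the cards as independent particles in a complex random environment.
\end{abstract}

\tableofcontents

\section{Introduction and historical context}

\subsection{The family of shuffles and the cutoff problem}
Fix $2\le k\le n$ and number the positions $1,\dots,n$ from the top. One step of the \emph{top to bottom-$k$ shuffle} takes the top card and reinserts it at a uniform position in $\{n-k+1,\dots,n\}$.

Both ends of this family are understood. For $k=n$, Aldous and Diaconis proved cutoff at $n\log n$~\cite{AD}, and Diaconis, Fill and Pitman found the profile~\cite{DFP}. For $k=2$, the order $n^3\log n$ is due to Hildebrand~\cite{Hildebrand} and Wilson~\cite{Wilson}. Jiang~\cite{Jiang} has now proved cutoff at $n^3\log n/(8\pi^2)$ and identified the total-variation and chi-square profiles.

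Less was known in between. Goel proved cutoff when $k\ge n-\sqrt{(n\log n)/2}$~\cite[Theorem~1.1]{Goel}. Jonasson~\cite[Theorem~4.7]{Jonasson} showed that the mixing time has order $n\log n$ when $k\asymp n$, and that for $k=o(n)$
\begin{equation}\label{eq:jonasson}
 (1+o(1))\frac{n^3\log n}{4\pi^2k(k-1)}\le t_{\rm mix}\le(1+o(1))\frac{n^3\log n}{\pi^2k(k-1)} .
\end{equation}
To our knowledge, cutoff was open for $k=3$ and for all larger $k$ outside Goel's range. We prove it for the whole family.

\subsection{Main results}
Label the cards by their initial positions. Let $\sigma_t(x)$ be the position of card $x$ after $t$ steps, let $\mu_t$ be the law of $\sigma_t$, and let $\pi$ be uniform on $\Sn$. Put
\[
 H_t=n!\,\mu_t,\qquad d_n(t)=\tfrac12\E_\pi|H_t-1|,\qquad \chi_n^2(t)=\E_\pi(H_t-1)^2,
\]
and $t_{\rm mix}(\varepsilon)=\min\{t:d_n(t)\le\varepsilon\}$. Both distances are nonincreasing in $t$, and $4d_n^2\le\chi_n^2$.

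Among the roots $z\ne1$ of
\begin{equation}\label{eq:root}
 z^{n-k}(kz-k+1)=1,
\end{equation}
let $e^{-\gamma+i\alpha}$, with $0\le\alpha\le\pi$, be one of largest modulus. Set $\gamma=\infty$ if $k=n$. For $0<c\le1$ and $0\le a<1$ define
\[
 \Theta_c(a)=\frac{1-c}{c}\,y+\arctan\frac{y}{1-a},\qquad y=\sqrt{e^{2a(1-c)/c}-(1-a)^2}.
\]
This function vanishes at $a=0$. It is strictly increasing in $a$ and, for $a>0$, strictly decreasing in $c$. Let $c_*\approx0.343$ solve $\Theta_{c_*}(1/2)=2\pi$. For $0<c\le c_*$, let $a(c)\in(0,1/2]$ solve $\Theta_c(a)=2\pi$.

\begin{theorem}[Cutoff for every $k$]\label{thm:cutoff}
Let $2\le k=k_n\le n$ be arbitrary, and put $t_{n,k}=\max\{k,1/(2\gamma)\}\log n$. For every $\delta\in(0,1)$,
\[
 d_n(\floor{(1-\delta)t_{n,k}})\longrightarrow1,\qquad \chi_n^2(\ceil{(1+\delta)t_{n,k}})\longrightarrow0 .
\]
If $k/n\to c$, then
\[
 t_{n,k}\sim\begin{cases}
 \dfrac{n^3\log n}{4\pi^2k(k-1)},&c=0,\\[2ex]
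 \dfrac{c}{2a(c)}\,n\log n,&0<c\le c_*,\\[2ex]
 c\,n\log n,&c_*\le c\le1.
 \end{cases}
\]
If moreover $c\ne c_*$, then $t_{\rm mix}(\varepsilon)=t_{n,k}+O(n^3/k^2)$ for each fixed $\varepsilon\in(0,1)$.
\end{theorem}

Let $M$ be the transition matrix of one card. The sum of the $n$ one-card chi-square divergences is
\[
 v_n(t)=n\sum_{x,y}\bigl(M^t(x,y)-1/n\bigr)^2 .
\]
Below the threshold, this quantity determines the distance of the whole deck from uniform.

\begin{theorem}[Gaussian profile]\label{thm:profile}
Let $k/n\to c<c_*$, fix $s\in\R$, and put $t=\floor{(\log n+2s)/(2\gamma)}$. Then
\[
 d_n(t)=\erf\sqrt{v_n(t)/8}+o(1),\qquad \chi_n^2(t)=e^{v_n(t)}-1+o(1).
\]
For large $n$ we have $e^{-2s}\le v_n(t)\le Ce^{-2s}$, with $C$ independent of $s$. If $k=o(n)$, then $v_n(t)\to2e^{-2s}$, so that
\[
 d_n(t)\longrightarrow\erf(e^{-s}/2),\qquad\chi_n^2(t)\longrightarrow\exp(2e^{-2s})-1 .
\]
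\end{theorem}

\begin{theorem}[Local limit theorem, separation and $L^\infty$ profiles]\label{thm:local}
Let $k/n\to c<c_*$, fix $s\in\R$, and put $t=\floor{(\log n+s)/\gamma}$. Uniformly over $\sigma\in\Sn$,
\[
 n!\,\mu_t(\sigma)=\exp\Bigl\{\sum_{x}\bigl(nM^t(x,\sigma(x))-1\bigr)\Bigr\}+o(1).
\]
If $k=o(n)$, the exponent is $\frac{2e^{-s}}n\sum_x\cos\bigl(\alpha t+2\pi(\sigma(x)-x)/n\bigr)+o(1)$, and
\[
 \max_\sigma\bigl(1-H_t(\sigma)\bigr)\longrightarrow1-\exp(-2e^{-s}),\qquad
 \max_\sigma|H_t(\sigma)-1|\longrightarrow\exp(2e^{-s})-1 .
\]
\end{theorem}

For $k=o(n)$ we show that
\begin{equation}\label{eq:gamma}
 \gamma=\frac{2\pi^2k(k-1)}{n^3}\bigl(1+O(k^2/n^2)\bigr).
\end{equation}
Hence $\gamma$ may be replaced by its leading term in the last two theorems when $k=o(n/\sqrt{\log n})$. In particular, the case $k=2$ of Theorem~\ref{thm:profile} is the main theorem of~\cite{Jiang}.

\begin{corollary}[The fastest shuffle in the family]\label{cor:fastest}
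For fixed $\varepsilon\in(0,1)$, the minimum of $t_{\rm mix}(\varepsilon)$ over $k$ is $(c_*+o(1))n\log n$. A sequence $k_n$ attains it asymptotically if and only if $k_n/n\to c_*$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:cutoff}, applied along subsequences, it suffices to show that $a(c)<cx$ for $0<c<c_*$, where $x=1/(2c_*)$. Along the line $a=cx$, the quantity $y^2=e^{2(1-c)x}-(1-cx)^2$ decreases in $c$. Therefore $\frac{d}{dc}\Theta_c(cx)\le-y/c^2+xy<0$ on $(0,c_*]$. It follows that $\Theta_c(cx)>\Theta_{c_*}(1/2)=2\pi$.
\end{proof}

\subsection{Why two time scales appear}
After its first visit to the top, a card returns there at independent intervals distributed as $n-k+\Gamma$, where $\Gamma$ is geometric on $\{1,2,\dots\}$ with mean $k$. Equation~\eqref{eq:root} is the characteristic equation of this renewal process, so a card forgets its phase at rate $\gamma$. The $n$ cards together carry a signal of size $ne^{-\gamma t}$ against noise of size $\sqrt n$. These balance at time $\log n/(2\gamma)$.

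There is a second obstruction. The cards that start in the bottom $k-1$ positions keep their relative order until they leave that block. The last of them leaves at the coupon-collector time $k\log k$. Theorem~\ref{thm:cutoff} says that the mixing time is the maximum of these two times.

\subsection{Architecture of the proof}
As in~\cite{Jiang}, we sort the irreducible representations by their first-row deficit $r$ and study deficit $r$ through the motion of $r$ labelled cards. Section~\ref{sec:prelim} states three estimates on this motion. The first is a bound that is sharp up to a factor $C^r$ for $r\le n^{1-\varepsilon}$. The second is asymptotic independence for fixed $r$. The third is a rough bound for all $r$.

Section~\ref{sec:one} treats a single card. Section~\ref{sec:pairs} shows that two cards which are in the bottom block at the same time become exchangeable. Differences taken over many pairs of cards are then exponentially small in the number of pairs, and this gives the rough bound for every $k$.

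The two sharp estimates are proved separately in two ranges. When $k\le n^{1-\varepsilon}$ (Section~\ref{sec:narrow}), the cancellation between pairs makes a function of $r$ cards nearly constant on long intervals in each coordinate. On such functions the shuffle acts through interval-to-interval card counts, which are concentrated. When $k=n^{1-o(1)}$ (Section~\ref{sec:wide}), we use the fact that cards interact only because two of them cannot leave the bottom block at the same step. A complex random variable with mean one and vanishing higher moments removes this constraint exactly.

Section~\ref{sec:profile} sums the Fourier series. At the cutoff time its terms are asymptotic to Hermite polynomials in one linear statistic. At twice that time they are asymptotic to the terms of an exponential series.

\section{Definitions, notation, and the three estimates}\label{sec:prelim}

\subsection{Standing conventions}
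Put $N=n-k$ and $\theta=n^3/k^2\ge n$. By passing to subsequences, we may assume that $k/n\to c\in[0,1]$ and that $\log k/\log n$ converges. The sequence is \emph{narrow} if the second limit is less than one, and \emph{wide} otherwise.

Positive constants $C,c_0$ may depend on the sequence and on fixed auxiliary parameters. Inequalities are asserted for sufficiently large $n$, uniformly in $r$ unless $r$ is declared fixed. The constants in Proposition~\ref{prop:three} and in Section~\ref{sec:one} do not depend on $s$, although the threshold for $n$ may.

Define a rate $\eta$ as follows.
\begin{itemize}[itemsep=1pt]
\item If $c<c_*$, let $\eta=\gamma$.
\item If $c=c_*$, let $k\eta$ be an arbitrary fixed number in $(0,1/2)$.
\item If $c>c_*$, let $k\eta$ be a fixed number in $(1/2,1)$ with $\Theta_c(k\eta)<2\pi$.
\end{itemize}
Put $\eta_*=\min\{\eta,1/(2k)\}$. Lemma~\ref{lem:roots} shows that $\eta\asymp\eta_*\asymp1/\theta$, and that $\eta_*=\gamma$ when $c<c_*$. A \emph{window time} with parameter $s$ is an integer sequence
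\[
 t=\frac{\log n+2s+o(1)}{2\eta_*},\qquad\text{so that}\qquad e^{-\eta_*t}\sim\frac{e^{-s}}{\sqrt n}.
\]
When $c>c_*$ we require $s\ge0$.

\subsection{Tuple kernels and representations}
Functions on $[n]^r$ carry the counting norm. For matrices, $\norm\cdot$ is the operator norm and $\norm\cdot_{(p)}$ is the Schatten $p$-norm, so $\norm\cdot_{(2)}=\norm\cdot_{\HS}$. Schatten norms are multiplicative under tensor products and satisfy H\"older's inequality. For random variables, $\norm\cdot_p$ is the $L^p$ norm.

Let $U_\sigma(x,y)=\ind\{\sigma(x)=y\}$. This is a representation of $\Sn$ when permutations are multiplied from left to right. Let $J$ be the $n\times n$ matrix with all entries $1/n$, and put
\[
 K^t=\E\,U_{\sigma_t}^{\otimes r},\qquad A_t=M^t-J .
\]
Let $\Omega_r\subseteq[n]^r$ be the set of injective tuples, and let $\cI$ be multiplication by its indicator. The projection $\cI$ commutes with $K$.

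The \emph{deficit} of a partition $\lambda\vdash\ell$ is $\ell-\lambda_1$. Write $V_\lambda$ for the irreducible module and $d_\lambda$ for its dimension. We use the following standard facts~\cite{Sagan}; see also \cite[Section~3.2]{Jiang}.
\begin{enumerate}[label=(R\arabic*),itemsep=2pt]
\item All constituents of $\C[\Omega_r]$ have deficit at most $r$, and $V_{(n-r,\nu)}$ occurs $d_\nu$ times. Moreover $d_{(n-r,\nu)}\le\binom nr d_\nu$, with asymptotic equality for fixed $r$. In particular, the deficit-$d$ part of $\C[\mathfrak S_\ell]$ has dimension at most $\ell^{2d}/d!$.
\item On $V_\lambda$, where $\lambda\vdash\ell$ has deficit $d$, the sum of $1-\tau$ over all transpositions $\tau$ acts as the scalar $\binom\ell2-\sum_i\binom{\lambda_i}2+\sum_j\binom{\lambda'_j}2$. This is at least $\ell d/2$, and equals $\ell d+O(1)$ for fixed $d$.
\item Restriction from $\mathfrak S_\ell$ to $\mathfrak S_{\ell-2}$ lowers the deficit by at most two.
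\end{enumerate}

Let $P_r$ be the orthogonal projection of $(\C^n)^{\otimes r}$ onto the sum of its constituents of deficit $r$. It commutes with $K$. Functions supported on noninjective tuples, and functions independent of some coordinate, involve only smaller deficits. Hence
\begin{equation}\label{eq:Pr}
 P_r=P_r\cI=P_r(I-J)^{\otimes r}.
\end{equation}
On the range of $P_r$, let $D_r$ act as $d_{(n-r,\nu)}/d_\nu$ on each copy of $V_{(n-r,\nu)}$. Thus $\norm{D_r}\le\binom nr$, and $D_r=(1+o(1))n^r/r!$ for fixed $r$. Fourier inversion and Plancherel's formula give an orthogonal decomposition $H_t=1+\sum_{r=1}^{n-1}H_{t,r}$, where
\begin{equation}\label{eq:fourier}
 H_{t,r}(\sigma)=\Tr\bigl(D_rK^tP_r(U_\sigma^{\otimes r})^*\bigr),\qquad
 \E_\pi H_{t,r}^2=\bigl\|D_r^{1/2}K^tP_r\bigr\|_{\HS}^2 .
\end{equation}

\begin{proposition}[The three estimates]\label{prop:three}
Let $t$ be a window time.
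\begin{enumerate}[label=\textup{(\Alph*)},itemsep=2pt]
\item For each $\varepsilon\in(0,1)$ there is $C$ such that $\norm{K^tP_r}_{\HS}\le(Ce^{-\eta_*t})^r$ for $1\le r\le n^{1-\varepsilon}$.
\item If $c<c_*$ and $r$ is fixed, then $\norm{K^tP_r-P_rA_t^{\otimes r}P_r}_{\HS}=o(n^{-r/2})$.
\item There is $\kappa>0$ such that $\norm{K^tP_r}_{\HS}^2\le n^{-\kappa r}$ for $1\le r<n$.
\end{enumerate}
\end{proposition}

\subsection{A notation guide}
\begin{center}
\begin{tabularx}{0.95\textwidth}{@{}p{0.16\textwidth}X@{}}
\toprule
Symbol & Meaning\\
\midrule
$N,\ \theta$ & $n-k$, and the relaxation scale $n^3/k^2$.\\
$K,\ R$ & kernels of $r$ cards under the shuffle and its inverse; $R=K^*$.\\
$A_t$ & centered one-card matrix $M^t-J$.\\
$\cI,\ P_r$ & projections onto injective tuples and onto deficit $r$.\\
$g$ & renewal sequence of one card (Section~\ref{sec:renewal}).\\
$\tau_x,\ L$ & first insertion step of card $x$, and the position matrix of the cards not yet inserted (Section~\ref{sec:pool}).\\
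$w$ & weight dominating the rows of $A_t$ (Section~\ref{sec:matrix}).\\
\bottomrule
\end{tabularx}
\end{center}

\section{One card and the initial bottom block}\label{sec:one}

\subsection{The renewal sequence}\label{sec:renewal}
Define $g(u)=0$ for $u<0$, $g(0)=1$, and
\begin{equation}\label{eq:g}
 g(u+1)=(1-1/k)\,g(u)+g(u-N)/k\qquad(u\ge0).
\end{equation}
Then $0\le g\le1$. Generating functions give, for $u\ge0$,
\begin{equation}\label{eq:contour}
 g(u)=\frac1{2\pi i}\oint_{|z|=2}\frac{kz^u\,dz}{kz-k+1-z^{-N}} .
\end{equation}
The poles are the roots of~\eqref{eq:root}, and all lie in $|z|\le1$. The residue at a simple root is $kz^u/(k+Nz^{-N-1})$, which equals $k/n$ at $z=1$.

\begin{lemma}[Location of the roots]\label{lem:roots}
If $c=0$, then \eqref{eq:gamma} holds, $\alpha\sim2\pi/n$, and uniformly for $u\ge\theta$,
\begin{equation}\label{eq:gasym}
 \frac nk\,g(u)-1=2e^{-\gamma u}\bigl(\cos\alpha u+o(1)\bigr)+O(e^{-2\gamma u}).
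\end{equation}
If $0<c\le c_*$, then $k\gamma\to a(c)$. If $c>c_*$, then $\liminf k\gamma>1/2$. In all cases
\begin{equation}\label{eq:gbound}
 |g(u)-k/n|\le Ce^{-\eta u}\quad(u\in\mathbb Z),\qquad |g(u)-k/n|\le C\frac kne^{-\eta u}\quad(u\ge\theta).
\end{equation}
\end{lemma}
\begin{proof}
\emph{The case $c=0$.} Since $|k+Nz^{-N-1}|\ge N-k$, all roots are simple, with residues at most $(2k/n)|z|^u$ in modulus. Consider a root $z=e^{-\delta+i\phi}$ with $0\le\phi\le\pi$, and put $\omega=kz-k+1$. Then $|\omega|\ge1$ and $\Im\omega\ge0$. Moreover $N\log z+\log\omega=2\pi ij$ for an integer $j\ge0$, which we call the index of $z$. Two roots with the same index satisfy
\[
 N|\log z-\log z'|=|\log\omega-\log\omega'|\le\tfrac\pi2|\omega-\omega'|\le\tfrac\pi2k|\log z-\log z'|,
\]
so they coincide. Index zero belongs to $z=1$. For $j\ge1$ we have $\phi\ge\pi j/n$.

Taking moduli in \eqref{eq:root} gives
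\begin{equation}\label{eq:modulus}
 e^{2N\delta}-\bigl(1-k(1-e^{-\delta})\bigr)^2=4k(k-1)e^{-\delta}\sin^2(\phi/2).
\end{equation}
Here $\delta=o(1)$, because $e^{N\delta}\le2k$. The left side is at most $e^{2N\delta}-1+2k\delta\le e^{2n\delta}-1$. Thus $e^{2n\delta}\ge1+c_0j^2k^2/n^2$, and Bernoulli's inequality yields
\begin{equation}\label{eq:highroots}
 e^{\theta\delta}\ge1+c_0j^2/2 .
\end{equation}

After the substitution $z=e^{\xi/n}$, the left side of \eqref{eq:root} tends to $e^\xi$ locally uniformly. By Hurwitz's theorem, each fixed index $j$ occurs, with $n\delta\to0$ and $n\phi\to2\pi j$. For this root, \eqref{eq:modulus} reads
\[
 2n\delta\,(1+O(n\delta))=k(k-1)\phi^2\bigl(1+O(\delta+n^{-2})\bigr).
\]
Hence $n\delta=O(k^2/n^2)$ and $\arg\omega=k\phi(1+O(k^2/n^2))$. It follows that $\phi=2\pi j/n$ and $\delta=2\pi^2j^2k(k-1)/n^3$, each up to a factor $1+O(k^2/n^2)$. Together with \eqref{eq:highroots}, this shows that index one gives $\gamma$ and $\alpha$.

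For a large fixed $j_0$ and all $u\ge\theta$, \eqref{eq:highroots} gives $\sum_{j\ge j_0}|z|^u\le Ce^{-2\gamma u}$. The indices $2\le j<j_0$ have $\delta\ge2\gamma$. The residue of index one is $(1+o(1))(k/n)z^u$. Summing the residues, including those at conjugate roots, proves \eqref{eq:gasym}. Then \eqref{eq:gbound} follows from $0\le g\le1$.

\emph{The case $c>0$.} Put $b=(1-c)/c$ and $\xi=k(z-1)$. The denominator in \eqref{eq:contour} tends locally uniformly to $f(\xi)=1+\xi-e^{-b\xi}$. Comparing moduli and arguments shows that the zeros of $f$ in $\Re\xi>-1$ are exactly the points $-a\pm iy$ with $0\le a<1$ and $\Theta_c(a)\in2\pi\mathbb Z$, where $y$ is as in the definition of $\Theta_c$. They are simple, since $f'(\xi)=1+b(1+\xi)$ there.

If $c\le c_*$, choose $a_0<1$ with $2\pi<\Theta_c(a_0)<4\pi$. If $c>c_*$, let $a_0=k\eta$. On $|z|\ge e^{-a_0/k}$ the term $z^{-N}$ is bounded, so roots in that region have bounded $\xi$. By Hurwitz's theorem, these roots are $z=1$ and, only when $c\le c_*$, one conjugate pair with $k\gamma\to a(c)$ and residues $O(e^{-\gamma u})$.

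Move the contour to $|z|=e^{-a_0/k}$. On this circle, both the denominator and $1+\xi$ have modulus at least $c_0(1+|\xi|)$. Subtract $kz^u/(1+\xi)$ from the integrand; its contribution is $(1-1/k)^u$. What remains is at most
\[
 Ce^{-a_0u/k}\oint\frac{|d\xi|}{(1+|\xi|)^2}\le Ce^{-a_0u/k}.
\]
This proves \eqref{eq:gbound} for $u\ge0$. For $u<0$ it is trivial.
\end{proof}

\subsection{The pool and the late cards}\label{sec:pool}
Call the bottom $k-1$ positions the \emph{pool}. The \emph{candidates} at a step are the cards in the pool together with the card being inserted. The candidate that ends in position $N+1$ is the \emph{output}. A card that is output at step $j$ rises deterministically and is inserted at step $j+N+1$.

A card is \emph{old} if it started in the pool and has not yet been output. The other candidates are \emph{free}. Given all past outputs, the pool is in uniformly random order, subject to the old cards keeping their original order. Indeed, this property is preserved by a uniform insertion, and also by revealing and removing the first card.

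Let $k_j$ be the number of free candidates at step $j$, so $k_1=1$. Each free candidate is output with probability $1/k$. With the remaining probability $1-k_j/k$, the first old card is output. Let $\iota_j=1$ if the output is free and $\iota_j=0$ otherwise. Then $k_{j+1}=k_j+1-\iota_j$.

Fix a horizon $t>n$. The \emph{environment} $\cE$ consists of $(\iota_j)_{j\le t}$ and the positions of the old cards at time $t$. Given $\cE$, each free output is uniform among the $k_j$ free candidates. At time $t$, the $k_{t+1}-1$ pool cards that are not old are arranged uniformly in the remaining pool positions.

Let $\tau_x$ be the first step at which card $x$ is inserted, capped at $t+1$. Call $x$ \emph{late} if $\tau_x=t+1$, and put
\[
 L(x,y)=\ind\{x\text{ is late and }\sigma_t(x)=y\},\qquad j_y=t-(N+1-y)_+ .
\]
Both $\tau_x$ and $L$ are determined by $\cE$. A card that is inserted at step $i$ is a candidate at step $j\ge i$ with probability $g(j-i)$. Consequently
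\begin{equation}\label{eq:onecard}
 M^t(x,y)=\tfrac1k\,\E\,g(j_y-\tau_x)+\E L(x,y).
\end{equation}
Finally, put $\tau_*=\min\{t+1,N+\Gamma\}$ and $\varrho=\Pp(\tau_*=t+1)=(1-1/k)^{t-N}$.

\begin{lemma}[Late cards]\label{lem:late}
For every nondecreasing function $w\ge0$,
\begin{equation}\label{eq:late1}
 \E\sum_{x\in\Omega_r}\prod_aw(\tau_{x_a})\le\bigl(n\,\E w(\tau_*)\bigr)^r .
\end{equation}
For $S\subseteq[r]$, the matrix $B_S(x,y)=\E\prod_{a\in S}L(x_a,y_a)\prod_{a\notin S}w(\tau_{x_a})$ on $\Omega_r\times\Omega_r$ satisfies
\begin{equation}\label{eq:late2}
 \norm{B_S}_{\HS}\le(\sqrt n\,\varrho)^{|S|}\bigl(n\norm{w(\tau_*)}_2\bigr)^{r-|S|}.
\end{equation}
Also $\E L(x,y)\le\varrho$ for all $x,y$.
\end{lemma}
\begin{proof}
Let $T(z)$ be the value of $\tau$ for the card that ends in position $z$. Read the $t$ steps backwards. Each backward step moves a uniform one of the bottom $k$ cards to the top. If $T(z)\ge i$, the card starting from $z$ is not moved in the last $i-1$ backward steps. It therefore lies in the bottom $k$ and is passed over in each of the last $(i-1-N)_+$ of them. A step passes over $u$ specified cards of the bottom $k$ with probability $1-u/k\le(1-1/k)^u$. Hence, for distinct $z_a$,
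\[
 \Pp\bigl(T(z_a)\ge i_a\text{ for all }a\bigr)\le\prod_a\Pp(\tau_*\ge i_a).
\]
Taking nonnegative linear combinations gives $\E\prod_af_a(T(z_a))\le\prod_a\E f_a(\tau_*)$ for nondecreasing $f_a\ge0$. This proves \eqref{eq:late1} and the last assertion.

The integrand of $B_S(x,y)$ vanishes unless $T(y_a)=t+1$ for all $a\in S$, an event of probability at most $\varrho^{|S|}$. By Cauchy--Schwarz,
\[
 \sum_xB_S(x,y)^2\le\varrho^{|S|}\,\E\sum_x\prod_{a\in S}L(x_a,y_a)\prod_{a\notin S}w(\tau_{x_a})^2
 \le\varrho^{2|S|}\bigl(n\,\E w(\tau_*)^2\bigr)^{r-|S|}.
\]
In the last step we indexed the cards by their final positions. Summing over $y$ proves \eqref{eq:late2}.
\end{proof}

\subsection{The one-card matrix}\label{sec:matrix}
From now on, unless stated otherwise,
\[
 w(i)=\tfrac1ne^{-\eta(t-i)}+\tfrac1k\ind\{i>t-3\theta\}.
\]
By \eqref{eq:gbound} and $\eta n=O(1)$,
\begin{equation}\label{eq:gw}
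 \bigl|\tfrac1kg(j_y-i)-\tfrac1n\bigr|\le Cw(i)\qquad(1\le i\le t+1).
\end{equation}

\begin{lemma}[One-card estimates]\label{lem:onecard}
Let $t$ be a window time or, if $c=0$, any sequence with $t\asymp\theta\log n$. Then
\begin{equation}\label{eq:weight}
 \sqrt n\,\varrho+n\norm{w(\tau_*)}_2\le Ce^{-\eta_*t}.
\end{equation}
If $c<c_*$, the following also hold.
\begin{enumerate}[label=\textup{(\roman*)},itemsep=1pt]
\item $\sqrt n\,\varrho=o(e^{-\gamma t})$, and $n\norm{w(\tau_*)}_p\le Ce^{-\gamma t}$ for some fixed $p>2$.
\item $e^{-\gamma t}\le\norm{A_t}_{\HS}\le Ce^{-\gamma t}$. At window times, $\max_{x,y}|A_t(x,y)|=o(1/n)$.
\item If $c=0$, then $\norm{e^{\gamma t}A_t-\cC_{\alpha t}}_{\HS}\to0$, where $\cC_\phi(x,y)=\frac2n\cos(\phi+2\pi(y-x)/n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $c>0$, the second term of $w$ is at most a constant times the first, and $\varrho\le Ce^{-t/k}$. If $c=0$, then $t/k\gg\log n$, so $\varrho$ and $\Pp(\tau_*>t-3\theta)$ are smaller than every power of $1/n$.

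For $c\le c_*$, choose $p>2$ with $\lim pk\eta<1$. Then $\E e^{p\eta\tau_*}\le C$, and at window times $\varrho\le n^{-1-c_0}$. For $c>c_*$, summing a geometric series gives $\E e^{2\eta\tau_*}\le Ce^{(2\eta-1/k)t}$. In that case $\sqrt n\,e^{-t/k}\le Ce^{-\eta_*t}$ because $s\ge0$. These facts prove \eqref{eq:weight} and (i).

By \eqref{eq:onecard} and \eqref{eq:gw}, $|A_t(x,y)|\le C\E w(\tau_x)+\E L(x,y)$. Lemma~\ref{lem:late} with $r=1$ gives the upper bound on $\norm{A_t}_{\HS}$. It also gives
\begin{equation}\label{eq:rowsp}
 \sum_x\E w(\tau_x)^p\le n\,(Ce^{-\gamma t}/n)^p .
\end{equation}
At window times it follows that $\max|A_t|=O(n^{1/p-3/2})+\varrho=o(1/n)$. For a root $z$ of \eqref{eq:root}, the function $x\mapsto z^{\min\{x,N+1\}}$ is an eigenvector of $M^*$ with eigenvalue $z$. This gives the lower bound in (ii).

Let $c=0$. For $x\le N+1$ we have $\tau_x=x$, while $j_y=t-n+y+O(k)$ for all $y$. Thus \eqref{eq:gasym} gives $e^{\gamma t}A_t(x,y)=\cC_{\alpha t}(x,y)+o(1/n)$ in these rows. By (i), \eqref{eq:rowsp} and H\"older's inequality, the other $k-1=o(n)$ rows contribute $o(1)$ to the norm in (iii).
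\end{proof}

\section{Cancellation between pairs and a bound for every deficit}\label{sec:pairs}
The \emph{inverse shuffle} moves a uniform one of the bottom $k$ cards to the top. Its position map $\rho_T$ after $T$ steps has the law of $\sigma_T^{-1}$, so its $r$-card kernel is $R=K^*$.

Encode a run by the word of moved labels, preceded by the prefix $n,n-1,\dots,1$. The deck lists the cards in order of most recent occurrence. A card is \emph{eligible}, that is, in the bottom $k$, exactly when it is not among the last $N$ letters. All admissible words of length $T$ are equally likely. The \emph{record} of a card is the set of steps at which it is moved.

\subsection{A product inequality and a meeting estimate}
The first lemma is a trajectory analogue of the permanent inequality of Carlen, Lieb and Loss~\cite{CLL}.

\begin{lemma}[Product inequality]\label{lem:product}
Let $G_1,\dots,G_m$ be disjoint sets of cards, and let $F_i\ge0$ depend only on the records, up to time $T$, of the cards in $G_i$. Then $\E\prod_iF_i\le\prod_i(\E F_i^2)^{1/2}$.
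\end{lemma}
\begin{proof}
We may assume $F_i>0$. Let $X_i(j)$ be the conditional expectation of $F_i^2$ given the first $j$ letters. The eligibility of a card is determined by its own record, and each eligible card is moved with probability $1/k$. Hence $X_i(j)$ depends only on the records of $G_i$ up to step $j$.

Given the first $j$ letters, $X_i(j+1)$ is therefore a positive constant times $1+\psi_i$, where $\psi_i>-1$ is a function of the next letter that vanishes outside $G_i$. Let $S$ be a set of indices on which $\E\psi_i$ has constant sign. Since the supports are disjoint,
\[
 \E\prod_{i\in S}(1+\psi_i)=1+\sum_{i\in S}\E\psi_i\le\prod_{i\in S}(1+\E\psi_i).
\]
Cauchy--Schwarz between the two sign classes shows that $\prod_iX_i(j)^{1/2}$ is a supermartingale. Compare the times $0$ and $T$.
\end{proof}

Two cards \emph{meet} when both are eligible. The pair is \emph{settled} at time $T$ if each card has been moved after their first meeting and by time $T$. The difference walk in the next proof is the one behind the couplings of~\cite{Goel,Jonasson}.

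\begin{lemma}[Settling time]\label{lem:settle}
The probability that cards $x,x'$ are unsettled at time $T$ is at most
\[
 \min\Bigl\{\frac{5\theta\,(k+|x-x'|)}{nT},\ 2e^{-T/(40\theta)}\Bigr\}.
\]
\end{lemma}
\begin{proof}
Before the meeting, at most one of the two cards is eligible. The meeting time therefore has the same law as for two independent copies of the one-card chain. One copy is eligible at the times $e_i,\dots,e_i+\Gamma_i-1$, where $e_{i+1}=e_i+\Gamma_i+N$ and the $\Gamma_i$ are independent copies of $\Gamma$. Use primes for the other copy, and put $\Delta_i=e_i'-e_i$. We may assume $0\le\Delta_0\le\min\{N,|x-x'|\}$.

Suppose that $0\le\Delta_i\le N$ and that there is no meeting by time $e_{i+1}$. Considering the times $e_i'$ and $e_{i+1}$ gives $\Delta_i\ge\Gamma_i$ and $e_i'+\Gamma_i'\le e_{i+1}$. These imply $1\le\Delta_{i+1}\le N$. So the cards meet by time $e_\nu$, where $\nu=\min\{i\ge1:\Delta_i\notin[1,N]\}$.

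The walk $\Delta$ has symmetric two-sided geometric increments of variance $2k(k-1)$. By lack of memory, the distance from $\Delta_\nu$ to $[0,N]$ is stochastically at most $\Gamma$. Wald's identities give $\E\Delta_\nu=\Delta_0$ and
\[
 k^2\,\E\nu\le\E\Delta_\nu^2=\E[\Delta_\nu(\Delta_\nu-N)]+N\Delta_0\le Nk+2k^2+N\Delta_0\le2n(k+\Delta_0).
\]
They also give $\E e_\nu\le n+n\E\nu$. After the meeting, both cards are moved within expected time $2k$. The expected settling time is thus at most $5\theta(k+|x-x'|)/n$, and Markov's inequality gives the first bound. The expectation is at most $10\theta$ from every deck. Restarting every $\ceil{20\theta}$ steps gives the second bound.
\end{proof}

\begin{lemma}[Cancellation]\label{lem:cancel}
Let $\cM$ be a set of $j$ disjoint pairs of cards, each unsettled at time $T$ with probability at most $q^2$. Let $\langle\cM\rangle$ be the group generated by the corresponding transpositions. For every function $F$ on $[n]^r$ and every $x\in[n]^r$,
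\[
 \Bigl|\sum_{\omega\in\langle\cM\rangle}\sgn(\omega)\,R^TF(\omega x)\Bigr|^2\le(2q)^j\sum_{\omega\in\langle\cM\rangle}R^T|F|^2(\omega x).
\]
\end{lemma}
\begin{proof}
The sum on the left is the expectation of $Z=\sum_\omega\sgn(\omega)F(\rho_T(\omega x))$. Order the pairs. On a word in which some pair is settled, take the first such pair and exchange its two letters everywhere after its first meeting.

The new word is admissible, because both cards were eligible at the meeting. The records of the other cards are unchanged. The chosen pair has the same meeting time and is still settled. The map is therefore an involution. It exchanges the final positions of the two cards and fixes the others, so it reverses the sign of $Z$.

Thus $\E Z=\E[Z;\text{no pair is settled}]$. This event has probability at most $q^j$ by Lemma~\ref{lem:product}. Apply Cauchy--Schwarz to the expectation, and then to the sum defining $Z$.
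\end{proof}

\subsection{From pairs to deficits}
Partition $[n]$ into intervals, and let $\mathfrak Y$ be the subgroup preserving each of them. The \emph{total deficit} of an irreducible representation of $\mathfrak Y$ is the sum of the deficits of its tensor factors. Let $E_j$ be the projection of $\C[\Omega_r]$ onto its $\mathfrak Y$-constituents of total deficit at least $2j-1$.

\begin{lemma}[Contraction of large deficits]\label{lem:deficit}
Suppose that every pair within an interval is unsettled at time $T$ with probability at most $q^2$. Then $\norm{E_jR^T\cI}^2\le2^r(4eq)^j$.
\end{lemma}
\begin{proof}
Let $\cM$ range over the sets of $j$ disjoint pairs, each pair lying within an interval. Give a pair in an interval of length $\ell$ the weight $1/\ell$, and let $\operatorname{wt}(\cM)$ be the product of the weights. Let $\mathsf A_\cM=\prod_{\tau\in\cM}(1-\tau)/2$, an orthogonal projection.

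We first show that
\begin{equation}\label{eq:matchings}
 \sum_\cM\operatorname{wt}(\cM)\,\mathsf A_\cM\succeq(4e)^{-j}E_j .
\end{equation}
Consider one interval, of length $\ell$, and an irreducible of deficit $d\ge2i-1$; note that $\ell\ge2i$. By (R2), (R3) and induction on $i$, the sum of the projections over \emph{ordered} lists of $i$ disjoint pairs is at least
\[
 \prod_{u=0}^{i-1}\frac{(\ell-2u)(d-2u)}4\ge i!\Bigl(\frac\ell{4e}\Bigr)^i.
\]
Here we used $d-2u\ge i-u$ and $\ell-2u\ge\ell(1-u/i)$. If the total deficit is at least $2j-1$, we can distribute $j$ pairs among the intervals so that an interval of deficit $d$ receives at most $\ceil{d/2}$ of them. Multiplying the bounds for the intervals proves \eqref{eq:matchings}.

Now let $F$ be supported on $\Omega_r$. The value $\mathsf A_\cM R^TF(x)$ vanishes unless every pair of $\cM$ contains a coordinate of $x$. The set $X_\cM$ of such tuples is invariant under $\langle\cM\rangle$. Lemma~\ref{lem:cancel} therefore gives
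\[
 \norm{\mathsf A_\cM R^TF}^2\le q^j\sum_{x\in X_\cM}R^T|F|^2(x).
\]
For each $x$, the total weight of the sets $\cM$ with $x\in X_\cM$ is at most $\binom rj\le2^r$. Since $R$ is doubly stochastic, summing over $\cM$ and using \eqref{eq:matchings} completes the proof.
\end{proof}

For a fixed $\beta\in(0,1)$ with $k\le n^{1-\beta}$, the \emph{$\beta$-partition} divides $[n]$ into $\ceil{n^\beta}$ intervals whose lengths differ by at most one. By Lemma~\ref{lem:settle}, for this partition we may take
\begin{equation}\label{eq:q}
 q=4n^{-\beta/2}\qquad\text{whenever }T\ge T_0:=\ceil\theta .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:three}(C)]
Apply Lemma~\ref{lem:deficit} with a single interval, $j=\ceil{r/2}$, and time $\floor{t/3}\asymp\theta\log n$. Lemma~\ref{lem:settle} allows $q=n^{-c_0}$. Hence $\|K^{\floor{t/3}}P_r\|^2\le n^{-2\kappa r}$ for some $\kappa>0$. It remains to prove that
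\begin{equation}\label{eq:entrance}
 \norm{K^T\cI}_{\HS}^2\le n^{\kappa r},\qquad T=t-\floor{t/3}.
\end{equation}

\emph{Narrow case.} Use the $\beta$-partition with $\beta<\kappa/6$ small, and put $j=\ceil{\beta r}$. Write $R^{T_0}\cI=X+Y$ with $Y=E_jR^{T_0}\cI$. Lemma~\ref{lem:deficit} and \eqref{eq:q} give $\norm Y^2\le n^{-\beta^2r/3}$.

The set $\Omega_r$ has at most $\ceil{n^\beta}^r$ orbits under $\mathfrak Y$, and each orbit module embeds in $\C[\mathfrak Y]$. By (R1), the part of $\C[\mathfrak Y]$ of total deficit $d$ has dimension at most $n^{2d}/d!$. So $X$ is a contraction of rank at most $e\ceil{n^\beta}^rn^{4(j-1)}\le n^{6\beta r}$. Take $m=\ceil{3/\beta^2}$ in the identity
\[
 (X+Y)^m=Y^m+\sum_{i<m}Y^iX(X+Y)^{m-1-i}.
\]
This gives $\|R^{mT_0}\cI\|_{\HS}\le1+mn^{3\beta r}$. Since $mT_0\le T$, \eqref{eq:entrance} follows.

\emph{Wide case.} Use Section~\ref{sec:pool} with horizon $T$. If $k_{T-N}\le k/\log n$, then at least $T-n$ steps had a free output while its conditional probability was at most $1/\log n$. Since $T\ge c_0n\log n$, this has probability at most $2^T(\log n)^{-(T-n)}\le n^{-n}$.

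Otherwise, condition on $\cE$. Each position $y\le N+1$ that does not hold a late card was filled by a uniform choice among more than $k/\log n$ cards. The pool positions that do not hold old cards are filled by a uniform arrangement of at least $k/\log n-1$ cards. Using $m(m-1)\cdots(m-u+1)\ge(m/e)^u$, we obtain, for $x,y\in\Omega_r$,
\[
 K^T(x,y)\le n^{-n}+\E\prod_a\Bigl(L(x_a,y_a)+\frac{C\log n}k\Bigr).
\]
Since $T-N\ge(2/3-o(1))k\log n$, we have $\sqrt n\,\varrho\le1$. Lemma~\ref{lem:late} with a constant weight gives
\[
 \norm{K^T\cI}_{\HS}\le1+\bigl(1+C(n/k)\log n\bigr)^r=n^{o(1)r}.\qedhere
\]
\end{proof}

\section{Narrow shuffles: smoothing and interval counts}\label{sec:narrow}
We prove (A) and (B) for narrow sequences. Decrease $\varepsilon$ so that $k\le n^{1-\varepsilon}$, and let $r\le n^{1-\varepsilon}$. Use the $\beta$-partition with $\beta=\varepsilon/10$. Let $\Pi$ be the orthogonal projection of $\C^n$ onto the functions that are constant on each interval. A subscript $a$ means that an operator acts in coordinate $a$.

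\begin{lemma}[Coordinatewise smoothing]\label{lem:smooth}
For $S\subseteq[r]$ and $T\ge T_0$,
\[
 \Bigl\|\prod_{a\in S}(I-\Pi_a)\,R^T\cI\Bigr\|\le n^{-\beta|S|/5}.
\]
\end{lemma}
\begin{proof}
Let $F$ be supported on $\Omega_r$. Given $x\in[n]^r$, choose $x_a'$ independently and uniformly in the interval of $x_a$, for each $a\in S$. For $V\subseteq S$, obtain $x^V$ from $x$ by replacing $x_a$ with $x_a'$ for $a\in V$. Then
\[
 \prod_{a\in S}(I-\Pi_a)R^TF(x)=\E_{x'}\sum_{V\subseteq S}(-1)^{|V|}R^TF(x^V).
\]
List the coordinates of $x$, followed by those of $x'$. Call $a\in S$ \emph{clean} if each of $x_a,x_a'$ occurs only once in the list. Let $j=j(x,x')$ be the number of clean indices.

For each choice of the non-clean part of $V$, apply Lemma~\ref{lem:cancel} to the clean pairs. Cauchy--Schwarz over these choices gives
\[
 \Bigl|\sum_V(-1)^{|V|}R^TF(x^V)\Bigr|^2\le2^{|S|}q^j\sum_VR^T|F|^2(x^V).
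\]
Exchanging $x_a$ with $x_a'$ preserves both $j$ and the measure $\sum_x\E_{x'}$. Hence
\[
 \Bigl\|\prod_{a\in S}(I-\Pi_a)R^TF\Bigr\|^2\le4^{|S|}\sum_xR^T|F|^2(x)\,\E_{x'}q^j .
\]

Only injective $x$ contribute to the last sum. For such $x$, reveal the $x_a'$ in order. Each repeats an earlier entry of the list with conditional probability at most $4rn^{\beta-1}\le q^2$. Each repetition spoils at most two indices. Therefore $\E_{x'}q^j\le(2q)^{|S|}$. The squared operator norm is at most $(8q)^{|S|}\le n^{-2\beta|S|/5}$.
\end{proof}

\begin{lemma}[Concentration of interval counts]\label{lem:conc}
Let $U,U'$ be independent copies of $U_{\rho_T}$, and put $\bar U=\E U$. Let $V$ be any of $U^*U'$, $U(U')^*$ and $U\bar U^*$. For every $T$ and $2\le Q\le n^{1-\varepsilon}$, the random variable $\norm{\Pi(V-\E V)\Pi}_{(1)}$ has $L^Q$ norm at most $Cn^{-2\beta}$.
\end{lemma}
\begin{proof}
Let $f:[n]^2\to[0,1]$ and $Z=\sum_xf(x,\rho_T(x))$. Multiplying each summand by $\ind\{\rho_T(x)\le N\}$ changes $Z$ by at most $k$, and makes that summand a function of the record of $x$. By Lemma~\ref{lem:product} and Hoeffding's lemma, the modified sum $Z'$ satisfies $\E e^{u(Z'-\E Z')}\le e^{nu^2/4}$ for real $u$. Hence
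\[
 \norm{Z-\E Z}_Q\le C(\sqrt{Qn}+k)\le Cn^{1-5\beta}.
\]

Let $G,G'$ be two intervals. Given $U'$, the variable $\langle\ind_G,V\ind_{G'}\rangle$ has the form of $Z$. Its conditional mean is either constant or has the same form as a function of $U'$. So its centered $L^Q$ norm is at most $Cn^{1-5\beta}$.

In the orthonormal basis of normalized interval indicators, $\Pi(V-\E V)\Pi$ has $O(n^{2\beta})$ entries, each of $L^Q$ norm $O(n^{-4\beta})$. The trace norm is at most the sum of the moduli of the entries.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}(A) for narrow sequences]
We prove more generally that, for any sequence $u\asymp\theta\log n$,
\begin{equation}\label{eq:narrowA}
 \norm{R^uP_r}_{\HS}\le(Ce^{-\gamma u})^r .
\end{equation}
Let $\Pi_S$ act as $I-\Pi$ in the coordinates of $S$ and as $\Pi-J$ in the others. These projections sum to $(I-J)^{\otimes r}$. By \eqref{eq:Pr},
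\[
 R^{T+T_0}P_r=\sum_{S\subseteq[r]}(R^T\Pi_S)(\Pi_SR^{T_0}P_r).
\]

Fix an integer $m\ge5/\beta$ and put $V=U^*U'$. The matrix $(\Pi-J)(\E V)(\Pi-J)$ has trace norm at most $\norm{A_T}_{\HS}^2$. Convexity and Lemma~\ref{lem:conc} give
\begin{align*}
 \norm{R^T\Pi_S}_{(2m)}^2=\norm{\E\,\Pi_SV^{\otimes r}\Pi_S}_{(m)}
 &\le n^{|S|/m}\,\E\norm{(\Pi-J)V(\Pi-J)}_{(1)}^{r-|S|}\\
 &\le n^{|S|/m}\bigl(\norm{A_T}_{\HS}^2+Cn^{-2\beta}\bigr)^{r-|S|}.
\end{align*}
Combining this with Lemma~\ref{lem:smooth} and summing over $S$, we obtain
\[
 \norm{R^{T+T_0}P_r}_{(2m)}\le\bigl(\norm{A_T}_{\HS}+2n^{-\beta/10}\bigr)^r .
\]

Write $u=\sum_{i=1}^m(T_i+T_0)$ with nearly equal $T_1,\dots,T_m$. Take the constant $m$ large enough that $e^{-\gamma T_i}\ge n^{-\beta/10}$. By Lemma~\ref{lem:onecard}(ii), the last display is at most $(Ce^{-\gamma T_i})^r$ for $T=T_i$. H\"older's inequality for the $m$ factors proves \eqref{eq:narrowA}, because $\gamma mT_0=O(1)$.
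\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}(B) for narrow sequences]
Fix $r$, and let $T\asymp\theta\log n$. Expanding the square gives
\[
 \norm{\Pi^{\otimes r}(R^T-\bar U^{\otimes r})}_{\HS}^2
 =\E\bigl(\Tr\Pi U(U')^*\Pi\bigr)^r-2\,\E\bigl(\Tr\Pi U\bar U^*\Pi\bigr)^r+\bigl(\Tr\Pi\bar U\bar U^*\Pi\bigr)^r .
\]
The three traces have the same mean, which is at most $1+\norm{A_T}_{\HS}^2=O(1)$. By Lemma~\ref{lem:conc}, the right side is $O(n^{-2\beta})$.

Lemma~\ref{lem:smooth} bounds the norms of $(I-\Pi^{\otimes r})R^T\cI$ and $(I-\Pi^{\otimes r})\bar U^{\otimes r}$ by $rn^{-\beta/5}$; for the second, apply it to a single card. Since $\bar U^{\otimes r}P_r=(A_T^*)^{\otimes r}P_r$, we conclude that
\begin{equation}\label{eq:oneblock}
 \norm{\bigl(R^T-(A_T^*)^{\otimes r}\bigr)P_r}=O(n^{-\beta/5}).
\end{equation}

Split $t$ into $m$ nearly equal parts $T_1,\dots,T_m$, where $m>5r/\beta$ is fixed. Since $P_r$ commutes with $R$,
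\[
 \bigl(R^t-(A_t^*)^{\otimes r}\bigr)P_r=\sum_{i=1}^m\Bigl(\prod_{l<i}A_{T_l}^*\Bigr)^{\otimes r}\bigl(R^{T_i}-(A_{T_i}^*)^{\otimes r}\bigr)P_r\prod_{l>i}\bigl(R^{T_l}P_r\bigr).
\]
By Lemma~\ref{lem:onecard}(ii), \eqref{eq:narrowA} and \eqref{eq:oneblock}, each term has Hilbert--Schmidt norm $O(n^{-\beta/5}e^{-\gamma r(t-T_i)})=o(n^{-r/2})$. Multiply on the left by $P_r$ and take adjoints.
\end{proof}

\section{Wide shuffles: an exact complex decoupling}\label{sec:wide}
We prove (A) and (B) when $k=n^{1-o(1)}$, so that $t=n^{1+o(1)}$. We return to the forward shuffle and the notation of Section~\ref{sec:pool}. Let $r\le n^{1-\varepsilon}$, and put
\[
 t_1=\ceil{k/\log n},\qquad i_0=t_1+1,\qquad Q=n^{1-\varepsilon/2}.
\]
A quantity is \emph{negligible} if it is $O(e^{-Q/3})$. Since $r\log n=o(Q)$, negligible errors in matrix entries do not affect (A) or (B).

Enlarge the environment $\cE$ to include the first $t_1$ outputs. Call it \emph{good} if $k_{i_0}\ge t_1/2$ and $k_{t-N}\ge k/2$. The first condition fails with probability at most $2^{t_1}(t_1/k)^{t_1/2}$. The second fails with probability at most $\Pp(\mathrm{Bin}(t-N-1,\frac12)\le k)\le e^{-n}$. Both are negligible.

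Let $\tau_x'$ be the first step, from $i_0$ on, at which $x$ is a free candidate, capped at $t+1$. It is determined by $\cE$. It equals $\tau_x$ unless $\tau_x\le t_1$, in which case $x\le t_1$ and $\tau_x'\le2n$. In particular, $w(\tau_x')\le Cw(\tau_x)$.

\subsection{The decoupling identity}
Independently of the shuffle, take independent variables $\zeta_j=2e^{i\phi_j}$, where $\phi_j$ has density $(1+\cos\phi)/(2\pi)$ on $[-\pi,\pi]$. Then
\[
 \E\zeta_j=1,\qquad\E\zeta_j^m=0\quad(m\ge2).
\]
Put $h_j=\iota_j\zeta_j/k_j$. We treat $h_j$ as a complex probability that a free candidate is output at step $j$. For $i_0\le i\le t+1$, define $p_i(j)=0$ for $j<i$, $p_i(i)=1$, and
\[
 p_i(j+1)=(1-h_j)\,p_i(j)+h_{j-N}\,p_i(j-N)\qquad(j\ge i).
\]
The last term is zero when $j-N<i$.

For $y\le N+1$, put $b_y=kh_{j_y}$. For a pool position $y$, put $b_y=0$ if it holds an old card at time $t$, and $b_y=1-h_t$ otherwise. Define
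\[
 G(x,y)=L(x,y)+\frac{b_y}k\,p_{\tau_x'}(j_y).
\]
For $y\in\Omega_r$, let $u$ count the coordinates that are pool positions not holding an old card, and put
\[
 \Lambda(y)=\frac{k^u}{(k_{t+1}-1)(k_{t+1}-2)\cdots(k_{t+1}-u)}.
\]
In a good environment, $|b_y|\le4$ and $\Lambda(y)\le3^r$.

\begin{lemma}[Decoupling]\label{lem:decouple}
In a good environment, for $x,y\in\Omega_r$,
\[
 \Pp\bigl(\sigma_t(x_a)=y_a\text{ for all }a\mid\cE\bigr)=\Lambda(y)\,\E_\zeta\prod_aG(x_a,y_a).
\]
\end{lemma}
\begin{proof}
Late cards contribute the factors $L(x_a,y_a)$ to both sides. For each other card, expand $p$ as a sum over its possible sets of output steps. Suppose that, in a joint history, $m$ tracked cards are free candidates at step $j$ and $l$ of them are output. That step contributes $h_j^l(1-h_j)^{m-l}$. Its mean over $\zeta_j$ is
\[
 1-m\iota_j/k_j\quad(l=0),\qquad \iota_j/k_j\quad(l=1),\qquad 0\quad(l\ge2).
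\]
These are the true conditional transition probabilities. Finally, $\Lambda(y)k^{-u}$ is the probability that the $u$ tracked cards which end in the pool, and are not old, occupy the prescribed positions.
\end{proof}

\subsection{Stability of the random recurrence}
Put $d_i(j)=p_i(j)-p_{i_0}(j)$ and $\bar d_i(j)=g(j-i)-g(j-i_0)$. Define
\[
 Y=\max_{i_0\le i\le t+1,\ i_0\le j\le t}e^{\eta(j-i)}\,|d_i(j)-\bar d_i(j)| .
\]

\begin{lemma}[Stability]\label{lem:stable}
Conditionally on $k_{i_0}\ge t_1/2$, we have $\norm Y_Q\le Cn^{-\varepsilon/5}$.
\end{lemma}
\begin{proof}
For $l\ge i_0$, the variables $\xi_l=h_l-1/k$ are martingale differences for the filtration generated by $(\iota_l,\zeta_l)$. They satisfy $|\xi_l|\le5/t_1$, and $d_i(l)$ is predictable. Comparing the recurrence for $p_i$ with \eqref{eq:g}, variation of constants gives
\[
 d_i(j)-\bar d_i(j)=\sum_{l=i_0}^{j-1}\xi_l\,d_i(l)\,\bigl[g(j-l-N-1)-g(j-l-1)\bigr].
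\]
By \eqref{eq:gbound}, the bracket is at most $Ce^{-\eta(j-l)}$ in modulus, and $|\bar d_i(j)|\le Ce^{-\eta(j-i)}$.

For real martingale differences $X_l$ and $Q\ge2$, one has $\|\sum_lX_l\|_Q^2\le(Q-1)\sum_l\norm{X_l}_Q^2$; see~\cite{Rio}. Apply this to the real and imaginary parts. With $m_i=\max_{i_0\le j\le t}e^{\eta(j-i)}\norm{d_i(j)}_Q$, we get
\[
 e^{\eta(j-i)}\norm{d_i(j)-\bar d_i(j)}_Q\le\frac{C\sqrt{Qt}}{t_1}\,m_i\le n^{-\varepsilon/5}m_i .
\]
Hence $m_i\le C+n^{-\varepsilon/5}m_i$, so $m_i\le C$. Taking the maximum over at most $t^2$ pairs $(i,j)$ costs a factor $t^{2/Q}=O(1)$.
\end{proof}

\subsection{The sharp estimates}
\begin{proof}[Proof of Proposition~\ref{prop:three}(A) for wide sequences]
Subtract the same row from every row of $G$ to obtain
\[
 \widetilde G(x,y)=L(x,y)+\frac{b_y}k\,d_{\tau_x'}(j_y).
\]
By \eqref{eq:Pr}, $P_rG^{\otimes r}=P_r\widetilde G^{\otimes r}$.

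Let $\cG$ be the event that the environment is good and $Y\le n^{-\varepsilon/10}$. In a good environment, $|\widetilde G|\le C(1+Y)$. By Lemma~\ref{lem:stable}, the probability that the environment is good and $Y>n^{-\varepsilon/10}$ is at most $e^{-Q}$. Since $2r\le Q$, Cauchy--Schwarz shows that this event contributes negligibly to the expectation of $\Lambda(y)\prod_a\widetilde G(x_a,y_a)$. Lemma~\ref{lem:decouple} therefore gives, up to negligible errors,
\begin{equation}\label{eq:Ktilde}
 K^tP_r=P_r\widetilde KP_r,\qquad
 \widetilde K(x,y)=\E\Bigl[\ind_\cG\,\Lambda(y)\prod_a\widetilde G(x_a,y_a)\Bigr]\quad(x,y\in\Omega_r).
\end{equation}

Put $\Psi(x,y)=\bar d_{\tau_x'}(j_y)/k$. By \eqref{eq:gw} and $n^{-\varepsilon/10}=o(k/n)$,
\begin{equation}\label{eq:Psi}
 |\Psi(x,y)|\le Cw(\tau_x),\qquad
 \bigl|\widetilde G(x,y)-L(x,y)-b_y\Psi(x,y)\bigr|\le o(1)\,w(\tau_x)\quad\text{on }\cG .
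\end{equation}
Thus $|\widetilde K|\le C^r\sum_SB_S$ entrywise. Now \eqref{eq:late2} and \eqref{eq:weight} prove (A).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:three}(B) for wide sequences]
Fix $r$ and let $c<c_*$. Write $\approx$ for equality up to $o(n^{-r/2})$ in Hilbert--Schmidt norm on $\Omega_r\times\Omega_r$. By \eqref{eq:late2} and Lemma~\ref{lem:onecard}(i), we may discard all terms of $\widetilde K$ that contain a factor $L$ or an error from \eqref{eq:Psi}. Hence
\[
 \widetilde K(x,y)\approx\E\Bigl[\Xi(y)\prod_a\Psi(x_a,y_a)\Bigr],\qquad \Xi(y)=\ind_\cG\,\Lambda(y)\prod_ab_{y_a},\qquad|\Xi|\le12^r.
\]

We next show that $\Psi$ is close to $\bar\Psi=\E\Psi$. Let $\Psi'$ be an independent copy of $\Psi$, let $X$ be an independent uniform card, and put
\[
 Z=n^3\max_y|\Psi(X,y)-\Psi'(X,y)|^2.
\]
By \eqref{eq:Psi} and \eqref{eq:rowsp}, $Z$ is bounded in $L^{p/2}$, where $p/2>1$.

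Fix $\delta>0$ and let $t_1<x\le(1-\delta)n$. Before capping, $\tau_x'=\tau_x$ is a constant at most $n$ plus a sum of fewer than $k$ independent geometric variables, each with success probability at least $\delta$. It therefore has mean $O(n)$ and variance $O(k)$. Moreover, \eqref{eq:g} and \eqref{eq:gbound} give $|g(u+1)-g(u)|\le Ce^{-\gamma u}/n$ for $u\ge2\theta$. So, given $X=x$, the variable $Z$ is $O(1/k)$ in probability, uniformly over these $x$.

As $\delta$ is arbitrary, $Z\to0$ in probability, and hence in mean. This gives $n\,\E\|\Psi-\bar\Psi\|_{\HS}^2\to0$. Also $\|\bar\Psi\|_{\HS}=O(n^{-1/2})$. Consequently $n^{r/2}\|\cI(\Psi^{\otimes r}-\bar\Psi^{\otimes r})\|_{\HS}\to0$ in probability. This variable is bounded in $L^2$ by \eqref{eq:late1} and \eqref{eq:weight}, so its mean tends to zero as well. Therefore
\[
 \widetilde K(x,y)\approx\E[\Xi(y)]\prod_a\bar\Psi(x_a,y_a).
\]

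The probability that an old card remains after step $t-N-1$ is at most $2k\varrho=o(1)$. If none remains, then $\Lambda(y)=1+o(1)$, $b_y=\zeta_{j_y}$ for $y\le N+1$, and $b_y=1+O(1/k)$ in the pool. Distinct positions $y\le N+1$ have distinct $j_y$. Since $\Pp(\cG)\to1$, it follows that $\E\,\Xi(y)\to1$ uniformly on $\Omega_r$.

By \eqref{eq:Ktilde}, $K^tP_r\approx P_r\bar\Psi^{\otimes r}P_r$. The case $r=1$ says that $\|A_t-(I-J)\bar\Psi(I-J)\|_{\HS}=o(n^{-1/2})$. By \eqref{eq:Pr}, we may thus replace $\bar\Psi$ with $A_t$.
\end{proof}

\section{From the tuple estimates to the full-deck profiles}\label{sec:profile}
Take $\varepsilon=\min\{\kappa,1\}/2$. Use (A) for $r\le n^{1-\varepsilon}$. For larger $r$, use (C) and $\binom nr\le(en/r)^r$. At a window time this gives
\begin{equation}\label{eq:dominate}
 \binom nr\norm{K^tP_r}_{\HS}^2\le\frac{(Ce^{-2s})^r}{r!}+(en^{-\kappa/2})^r\qquad(1\le r<n).
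\end{equation}
By \eqref{eq:fourier},
\begin{equation}\label{eq:chiupper}
 \limsup_n\chi_n^2(t)\le\exp(Ce^{-2s})-1,\qquad
 \lim_{r_0\to\infty}\limsup_n\sum_{r>r_0}\E_\pi H_{t,r}^2=0 .
\end{equation}
It remains to identify the terms with $r$ fixed.

\begin{lemma}[Removing the projection]\label{lem:angle}
If $c<c_*$, $r$ is fixed and $t$ is a window time, then $\norm{K^tP_r-A_t^{\otimes r}}_{\HS}=o(n^{-r/2})$.
\end{lemma}
\begin{proof}
On $\C[\Omega_r]$, the sum of $1-\tau$ over all transpositions equals $n\sum_a(\cI-\cI J_a\cI)$, up to an operator of bounded norm. By (R2), it acts on deficit $d$ as $nd+O(1)$. Hence $\sum_a\cI J_a\cI$ differs by $O(1/n)$ from the operator that equals $r-d$ on deficit $d$. For $F$ supported on $\Omega_r$, this yields
\begin{equation}\label{eq:angle}
 \norm{F-P_rF}^2\le\sum_a\norm{J_aF}^2+O(1/n)\norm F^2 .
\end{equation}

Put $X=A_t^{\otimes r}$. By Lemma~\ref{lem:onecard}(ii),
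\[
 \norm{(I-\cI)X}_{\HS}^2\le\binom r2\max_x\norm{A_t(x,\cdot)}^2\,\norm{A_t}_{\HS}^{2r-2}=o(n^{-r}).
\]
Since $J_aX=0$, we also have $\norm{J_a\cI X}_{\HS}=o(n^{-r/2})$. Applying \eqref{eq:angle} to the columns of $\cI X$ gives $\norm{(I-P_r)X}_{\HS}=o(n^{-r/2})$. The same holds for $X^*$, and (B) completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:profile}]
Write $v=v_n(t)=n\norm{A_t}_{\HS}^2$. The assertions about $v$ follow from Lemma~\ref{lem:onecard}, since $\norm{\cC_\phi}_{\HS}^2=2$. Put
\[
 f(x,y)=\frac{nA_t(x,y)}{\sqrt v},\qquad W(\sigma)=\sum_xf(x,\sigma(x))=\frac n{\sqrt v}\Tr(A_tU_\sigma^*).
\]
The array $f$ has zero row and column sums, $n^{-1}\sum_{x,y}f(x,y)^2=1$, and $\max|f|\to0$. Under these hypotheses, Hoeffding's combinatorial central limit theorem~\cite{Hoeffding} states that $W$ converges under $\pi$ to a standard normal variable $Z$.

The inequality of~\cite{CLL} states that $\E_\pi\prod_xF_x(\sigma(x))\le\prod_x\bigl(n^{-1}\sum_yF_x(y)^2\bigr)^{1/2}$ for $F_x\ge0$. It shows that $\E_\pi e^{\pm W}$ is bounded. Hence all moments of $W$ converge. In particular, the monic Hermite polynomials satisfy $\E_\pi\He_r(W)^2\to r!$.

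Fix $r$, and let $[\,\cdot\,]_r$ be the orthogonal projection of $L^2(\pi)$ onto deficit $r$. Let $X$ be any operator on the range of $P_r$. By Schur orthogonality and Cauchy--Schwarz over the copies of each irreducible, the function $\Tr(X(U_\sigma^{\otimes r})^*)$ has $L^2(\pi)$ norm at most $\|D_r^{-1/2}X\|_{\HS}$. So \eqref{eq:fourier} and (B) give, with errors tending to zero in $L^2(\pi)$,
\[
 H_{t,r}=\frac{n^r}{r!}\Tr\bigl(P_rA_t^{\otimes r}P_r(U_\sigma^{\otimes r})^*\bigr)+o(1)
 =\frac{v^{r/2}}{r!}\,[W^r]_r+o(1).
\]
Lower powers of $W$ have no component of deficit $r$. Thus $[W^r]_r=[\He_r(W)]_r$.

On the other hand, \eqref{eq:fourier} and Lemma~\ref{lem:angle} give $\E_\pi H_{t,r}^2=v^r/r!+o(1)$. So $[\He_r(W)]_r$ has asymptotically the same norm as $\He_r(W)$. By Pythagoras,
\[
 \Bigl\|H_{t,r}-\frac{v^{r/2}}{r!}\He_r(W)\Bigr\|_{L^2(\pi)}\longrightarrow0 .
\]

Pass to a subsequence along which $v\to v_0$. By the tail bound in \eqref{eq:chiupper}, $\chi_n^2(t)\to e^{v_0}-1$, and $H_t$ converges in law under $\pi$ to
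\[
 \sum_{r\ge0}\frac{v_0^{r/2}}{r!}\He_r(Z)=e^{\sqrt{v_0}Z-v_0/2}.
\]
Since $H_t$ is bounded in $L^2(\pi)$, we conclude that $d_n(t)\to\frac12\E|e^{\sqrt{v_0}Z-v_0/2}-1|=\erf\sqrt{v_0/8}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
The asymptotics of $t_{n,k}$ follow from Lemma~\ref{lem:roots}. If $c<c_*$, the other assertions follow from Theorem~\ref{thm:profile} by letting $s\to\pm\infty$.

If $c>c_*$, the window times are $k(\log n+2s+o(1))$, and \eqref{eq:chiupper} gives the upper bound with a window of order $n$. If $c=c_*$, it gives the upper bound because $k\eta$ may be taken arbitrarily close to $1/2$.

For the lower bound when $c\ge c_*$, we use the classical argument of~\cite{AD,Goel}. Fix $m\ge2$. The first time at which fewer than $m$ old cards remain is a sum of independent geometric variables with parameters $i/k$, for $m\le i<k$. It has mean at least $k\log(k/m)$ and variance at most $k^2/(m-1)$. Before this time, the cards $n-m+1,\dots,n$ are in their original relative order. Chebyshev's inequality gives
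\[
 d_n(u)\ge1-\frac1{m-1}-\frac1{m!}\qquad\text{for }u\le k\log(k/m)-k .
\]
Since $k\log k=k\log n-O(n)$, this completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Write $t=t'+t''$ with $t'=\floor{t/2}$. Both are window times with parameter $s/2$. By \eqref{eq:fourier} and H\"older's inequality,
\[
 \max_\sigma|H_{t,r}(\sigma)|\le\binom nr\bigl\|K^{t'}P_r\bigr\|_{\HS}\bigl\|K^{t''}P_r\bigr\|_{\HS}.
\]
So \eqref{eq:dominate} controls the tail of $\sum_rH_{t,r}$ uniformly in $\sigma$.

For fixed $r$, applying Lemma~\ref{lem:angle} to both factors gives $\|K^tP_r-A_t^{\otimes r}\|_{(1)}=o(n^{-r})$. Also $\norm{A_t}_{(1)}=O(1/n)$. Hence, uniformly in $\sigma$,
\[
 H_{t,r}(\sigma)=\frac{\bigl(n\Tr(A_tU_\sigma^*)\bigr)^r}{r!}+o(1).
\]
Summing over $r$ proves the first assertion.

Let $c=0$. Since $\cC_\phi\cC_{\phi'}=\cC_{\phi+\phi'}$, Lemma~\ref{lem:onecard}(iii) gives $\norm{nA_t-e^{-s}\cC_{\alpha t}}_{(1)}\to0$. This is the stated formula for the exponent. The average of the cosines lies in $[-1,1]$, and cyclic rotations of the deck bring it within $o(1)$ of either endpoint. Thus $\max H_t\to\exp(2e^{-s})$ and $\min H_t\to\exp(-2e^{-s})$, which gives both profiles.
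\end{proof}

\section{Comparison with earlier work and remaining questions}

\subsection{What the theorems add}
For $k=o(n)$, Theorem~\ref{thm:cutoff} shows that Jonasson's lower bound in \eqref{eq:jonasson} is sharp. Theorem~\ref{thm:profile} shows that the profile found by Jiang for $k=2$ holds throughout this range. At the other end, cutoff at the coupon-collector time extends from Goel's range to all $k\ge c_*n$. For example, the top to bottom-half shuffle has cutoff at $\frac12n\log n$.

For $k=2$, the new statement is Theorem~\ref{thm:local}. The Rudvalis shuffle has separation and $L^\infty$ cutoff at $n^3\log n/(4\pi^2)$, and in that window the probability of each individual deck is determined up to a factor $1+o(1)$.

\subsection{Relation to earlier methods}
The organization by deficit, the multiplicity bound in (R1), and the idea of reducing dimension through a Young subgroup before applying a rough contraction are taken from~\cite{Jiang}. That paper compares the shuffle with a reversible interchange process through the Octopus Inequality~\cite{CLR}, which Hermon, Kozma and Salez also use for exclusion processes~\cite{HKS}. Neither the comparison nor the inequality is used here. Defant's cutoff theorem for adjacent transpositions on a cycle~\cite{Defant} concerns a related reversible chain and is proved by entropy methods.

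The slow one-card eigenvalue underlies the lower bounds of Wilson~\cite{Wilson} and Jonasson~\cite{Jonasson}. Lacoin obtained a Gaussian-shift profile for exclusion on the circle~\cite{Lacoin}. Truncating the Fourier series at a fixed deficit to find a profile is the method of Teyssier~\cite{Teyssier}.

Exchanging two particles after they meet is a classical device for stirring processes; see~\cite{FPSV}. Permanent inequalities and Schatten moments have recently been used for the Thorp shuffle~\cite{OpenAI}. The variables $\zeta_j$ act as an auxiliary field, in the manner of the Hubbard--Stratonovich transformation and of random-phase formulas for permanents.

\subsection{What is not proved}
We do not determine the profile for $c\ge c_*$, the window at $c=c_*$, or the separation and $L^\infty$ mixing times for $c\ge c_*$. For $0<c<c_*$, the profile is expressed through the one-card quantity $v_n(t)$, and we do not claim that $v_n(t)$ converges.

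\begin{thebibliography}{99}
\bibitem{AD} D.~Aldous and P.~Diaconis, Shuffling cards and stopping times, \emph{Amer. Math. Monthly} 93 (1986), 333--348.
\bibitem{CLR} P.~Caputo, T.~M. Liggett and T.~Richthammer, Proof of Aldous' spectral gap conjecture, \emph{J. Amer. Math. Soc.} 23 (2010), 831--851.
\bibitem{CLL} E.~Carlen, E.~H. Lieb and M.~Loss, An inequality of Hadamard type for permanents, \emph{Methods Appl. Anal.} 13 (2006), 1--17.
\bibitem{Defant} C.~Defant, Cutoff for the adjacent transposition shuffle on a cycle, arXiv:2609.40076 (2026).
\bibitem{DFP} P.~Diaconis, J.~A. Fill and J.~Pitman, Analysis of top to random shuffles, \emph{Combin. Probab. Comput.} 1 (1992), 135--155.
\bibitem{FPSV} P.~A. Ferrari, E.~Presutti, E.~Scacciatelli and M.~E. Vares, The symmetric simple exclusion process, I: Probability estimates, \emph{Stochastic Process. Appl.} 39 (1991), 89--105.
\bibitem{Goel} S.~Goel, Analysis of top to bottom-$k$ shuffles, \emph{Ann. Appl. Probab.} 16 (2006), 30--55.
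\bibitem{HKS} J.~Hermon, G.~Kozma and J.~Salez, Universality of cutoff for the exclusion process, arXiv:2609.31187 (2026).
\bibitem{Hildebrand} M.~Hildebrand, \emph{Rates of convergence of some random processes on finite groups}, Ph.D. thesis, Harvard University, 1990.
\bibitem{Hoeffding} W.~Hoeffding, A combinatorial central limit theorem, \emph{Ann. Math. Statist.} 22 (1951), 558--566.
\bibitem{Jiang} Y.~Jiang, Cutoff and a Gaussian-shift profile for the Rudvalis shuffle, arXiv:2611.01597 (2026).
\bibitem{Jonasson} J.~Jonasson, Biased random-to-top shuffling, \emph{Ann. Appl. Probab.} 16 (2006), 1034--1058.
\bibitem{Lacoin} H.~Lacoin, The cutoff profile for the simple exclusion process on the circle, \emph{Ann. Probab.} 44 (2016), 3399--3430.
\bibitem{OpenAI} OpenAI, \emph{A strict four-row permanent inequality and permutation moments} and \emph{Conditional coordinate sweeps and analytic transfer}, preprints, github.com/openai/math (2026).
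\bibitem{Rio} E.~Rio, Moment inequalities for sums of dependent random variables under projective conditions, \emph{J. Theoret. Probab.} 22 (2009), 146--163.
\bibitem{Sagan} B.~E. Sagan, \emph{The Symmetric Group}, 2nd ed., Springer, 2001.
\bibitem{Teyssier} L.~Teyssier, Limit profile for random transpositions, \emph{Ann. Probab.} 48 (2020), 2323--2343.
\bibitem{Wilson} D.~B. Wilson, Mixing time of the Rudvalis shuffle, \emph{Electron. Commun. Probab.} 8 (2003), 77--85.
\end{thebibliography}

\end{document}
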